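\documentclass[onecolumn,secnumarabic,amssymb,amsmath,aps,prd,showkeys,nofootinbib]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\cV}{{\cal V}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cU}{{\cal U}}
\newcommand{\prf}{\noindent{\it Proof.} }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Antievaporating black holes in $f(R)$ gravity:\\
nonlinear fate and persistence of Hawking radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nariai black holes in $f(R)$ gravity can antievaporate, and it has been argued
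that this turns off their Hawking radiation. We study both effects using the full
nonlinear field equations in spherical symmetry. When the scalaron has positive
squared mass, small perturbations settle exponentially to a Schwarzschild-de
Sitter or Nariai geometry, with estimates that are uniform up to the degenerate
limit. For a light scalaron, an open set of data gives black holes whose apparent
horizon is space-like and growing at all late times. We prove that these black
holes radiate. In every Hadamard state of a four-dimensional test scalar field,
each partial wave acquires the Hawking spectrum exponentially fast. For the
remaining, unstable, models we bound the departure from the thermal spectrum by
the accumulated deviation from the Nariai geometry.
\end{abstract}

\keywords{Modified gravity, Nariai space-time, antievaporation, Hawking radiation}
\maketitle

\section{Introduction}

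In \cite{NO}, Nojiri and Odintsov found linear perturbations of the Nariai
space-time in $f(R)$ gravity for which the horizon radius grows. This is a
classical counterpart of the antievaporation of Bousso and Hawking \cite{BH}.
The linear analysis was extended in \cite{SMMO}, where some models appear stable
in the cosmological patch and unstable in the static one. Building on \cite{FE},
Addazi and Capozziello \cite{AC} argued that antievaporation makes the marginally
trapped tube space-like and thereby suppresses Bekenstein-Hawking radiation. This
conclusion was later carried over to other theories \cite{AM}.

More recently, Shi, Turiaci and Wu \cite{STW} showed, in a two-dimensional
one-loop model of Einstein gravity, that the Bousso-Hawking effect comes from a
quantum state with singular horizons. That does not decide the $f(R)$ case, where
the growth is classical and can be perfectly regular.

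In this paper we determine the nonlinear evolution and then compute the
radiation on it. Let $m^2$ be the squared scalaron mass and $\Lambda$ the
effective cosmological constant. We prove the following.
\begin{enumerate}
\item For $m^2>0$ there is no runaway antievaporation. The exterior of a nearly
degenerate black hole converges exponentially to a Schwarzschild-de Sitter or
Nariai exterior (Theorem \ref{fate}).
\item For $0<m^2<\Lambda/4$ there are black holes whose apparent horizon is
space-like and growing at all late times (Proposition \ref{anti}). These are the
horizons classified as non-emitting in \cite{AC}.
\item All these black holes emit the full Hawking spectrum. For any sign of
$m^2$, the correction to the thermal spectrum is bounded by the accumulated
deviation from Nariai, apart from an initial transient (Theorem \ref{rad}).
\end{enumerate}
Thus the suppression proposed in \cite{AC} does not occur, and it is replaced by
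a quantitative emission law.

Let us compare with earlier work. Nonlinear stability is known near a fixed
non-degenerate Schwarzschild-de Sitter black hole in Einstein gravity \cite{HV}.
Near Nariai there are results on homogeneous perturbations \cite{Beyer}, linear
waves \cite{Gajic} and formation in collapse \cite{Tapia}. There is also Bousso's
picture of horizons forming between collapsing and expanding regions
\cite{Bousso}, which we turn into a shooting argument. For the radiation we follow
the strategy of Fredenhagen and Haag \cite{FH}, who propagate the detector
backward to the short-distance singularity of the state. Exponential convergence
is known when the exterior is exactly stationary \cite{Drouot,HWZ}. Recent
extensions of \cite{FH} treat a class of Vaidya metrics \cite{Alves} and the
universality of the Unruh state \cite{Univ}, and an adiabatic treatment of
evolving horizons was given in \cite{BLSV}. Here the background solves the
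nonlinear field equations, need never be stationary, and may approach the
degenerate limit. To our knowledge, results 1--3 are new.

Section 2 treats the classical evolution and Section 3 the quantum field.
Section 4 contains the conclusions and states the limits of the analysis.

\section{The antievaporation instability beyond linear order}

\subsection{Field equations around an observer}

Consider the vacuum action $(16\pi)^{-1}\int d^4x\sqrt{-g}\,f(R)$. Let $f$ be
smooth near $R_0=4\Lambda>0$, with
\[
2f(R_0)=R_0f'(R_0),\qquad f'(R_0)>0,\qquad f''(R_0)\neq0 .
\]
We set $\Lambda=1$ and $f'(R_0)=1$. In the Einstein-frame variables
\be
\tilde g=f'(R)\,g,\qquad \phi=\sqrt{3/2}\,\ln f'(R),\qquad
\cV(\phi)=\frac{Rf'-f}{2f'^2},
\ee
the field equations are
$\tilde G_{\mu\nu}=\de_\mu\phi\,\de_\nu\phi-\tilde g_{\mu\nu}
[\frac12(\de\phi)^2+\cV]$ and $\Box_{\tilde g}\phi=\cV'$. Here
$\cV=1+\frac12m^2\phi^2+O(\phi^3)$, and we write
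\be
m^2=\frac{2(1-2\alpha)}{3\alpha},\qquad
\alpha=\frac{R_0f''(R_0)}{2f'(R_0)},\qquad
\Delta=\frac12-\sqrt{\frac14-m^2}.
\ee
Thus $m^2>0$ means $0<\alpha<1/2$. The antievaporation range of \cite{NO},
$\alpha<0$ or $\alpha>8/19$, is the range $m^2<1/4$.

The mode of \cite{NO} is $\phi\propto\cosh\beta t\,\cosh^\beta x$, with
$\beta=\Delta$ or $1-\Delta$, on the background
$(dx^2-dt^2)/\cosh^2x+d\Omega^2$. In the regular coordinates $U=-e^{x-t}$,
$V=-e^{-x-t}$,
\be
\cosh\beta t\,\cosh^\beta x=\frac12\Big(-\frac{U+V}{2}\Big)^{\beta}
\big[1+(UV)^{-\beta}\big].
\ee
For $8/19<\alpha<1/2$ both exponents are positive, so this mode is infinite on
the future horizons $UV=0$. This explains the mismatch between patches in
\cite{SMMO}, and it parallels the observation of \cite{STW}. We shall use
coordinates that cross both horizons.

Take smooth spherically symmetric initial data on $I\times S^2$, with $I$ an
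interval, and their maximal development \cite{CBG}. An {\it observer} is a
geodesic of $\tilde g$ that starts normally from the initial slice, at distance
greater than $2$ from the ends of $I$. Let $\tau$ be Gaussian normal time, and let
$s$ be the signed proper distance from the observer at fixed $\tau$. Then
\be
\tilde g=-d\tau^2+(ds-b\,d\tau)^2+r^2d\Omega^2,\qquad b=\int_0^sH\,ds',
\ee
where $H$ is the radial expansion rate of the normal geodesics. The physical
(Jordan-frame) radius is
\be
\rho=r\,e^{-\phi/\sqrt6}.
\ee
Define
\[
e_0=\de_\tau+b\,\de_s,\qquad L_\pm=e_0\pm\de_s,\qquad
p=e_0r,\qquad w=\de_sr,\qquad P_\pm=L_\pm\phi .
\]
The wave operator of the $(\tau,s)$ part of $\tilde g$ is
$\Box=-L_\mp L_\pm-HL_\pm$, and $[L_-,L_+]=-H(L_+-L_-)$. The field equations split
into the evolution equations
\begin{gather}
e_0r=p,\qquad e_0p=-A-E,\qquad e_0w=-J,\qquad e_0H+H^2=K,\label{ev}\\
e_0\phi=\frac{P_++P_-}2,\qquad
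L_\mp P_\pm+HP_\pm=Z\equiv-\cV'-\frac{(p+w)P_-+(p-w)P_+}{r},\label{sc}
\end{gather}
and the constraints
\be\label{con}
\de_sr=w,\qquad \de_sp=Hw-J,\qquad \de_sw=Hp+A-E,
\ee
where
\begin{gather*}
A=\frac{1+p^2-w^2-r^2\cV}{2r},\qquad K=\frac{1+p^2-w^2}{r^2}-\frac{P_+P_-}{2},\\
E=\frac r8(P_+^2+P_-^2),\qquad J=\frac r8(P_+^2-P_-^2).
\end{gather*}

We collect the unknowns in $Y=(r,p,w,H,\phi,P_+,P_-)$. For small $\delta$, put
$r_O=\sqrt{1-\delta^2}$. There is a stationary solution $Y_\delta(s)$ with
$\phi=0$ and
\be\label{sds}
r=r_O+\delta s,\qquad b_\delta=s\sqrt{\frac{r+2r_O}{3r}},\qquad
H_\delta=b_\delta',\qquad p=\delta\, b_\delta,\qquad w=\delta .
\ee
Indeed, $\delta^2(1-b_\delta^2)=D(r)\equiv1-2M/r-r^2/3$ with $M=r_O^3/3$. So
(\ref{sds}) is Schwarzschild-de Sitter for $\delta\ne0$ and Nariai for
$\delta=0$. Reflecting $s$, we may take $\delta\ge0$. The black hole and
cosmological horizons lie at $b_\delta(s_b)=-1$ and $b_\delta(s_c)=1$. Their
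surface gravities, normalized to the observer's proper time as in \cite{BH96}, are
\be\label{kappa}
\kappa_b=H_\delta(s_b)=1+\tfrac23\delta+O(\delta^2),\qquad
\kappa_c=H_\delta(s_c)=1-\tfrac23\delta+O(\delta^2).
\ee

We work in the {\it tube} $|s|\le2$, $\tau\ge0$, and set
\be
d(\tau)=\sup_{|s|\le2}|Y-Y_0|,\qquad
S(\tau)=\sup_{|s|\le2}\big(|\phi|+|P_+|+|P_-|\big).
\ee
Here $Y_0=(1,0,0,1,0,0,0)$, and $|\cdot|$ is the sum of the absolute values of the
components. The size $\eps$ of the data is the supremum of $|Y-Y_0|$ over the
initial slice.

While $d$ is small, the sides of the tube are space-like and past-directed causal
curves stay inside it. Equations (\ref{ev})--(\ref{sc}) transport each component
of $Y$ along $e_0$ or $L_\pm$, with a source that is smooth in $Y$ and vanishes at
$Y_0$. Since $\de_sb=H$, the derivatives $\de_sY$ obey linear transport equations
with bounded coefficients. Gronwall's inequality gives
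\be\label{crude}
d(\tau)\le C\eps\,e^{C\tau},\qquad |\de_sY|\le C'e^{C\tau},
\ee
where $C'$ depends on the data. Higher derivatives are bounded on finite time
intervals in the same way. Hence the smooth solution continues in the tube for as
long as $d$ remains small.

\subsection{Decay of the scalaron}

\begin{lemma}\label{decay}
Let $m^2>0$ and $0<\gamma<{\rm Re}\,\Delta$. There are $d_0,C>0$ such that
$S(\tau)\le Ce^{-\gamma\tau}S(0)$ for as long as $d\le d_0$.
\end{lemma}

\prf Fix $\gamma<\gamma_1<{\rm Re}\,\Delta$, so that $\gamma_1<1/2$. Consider
first the linear equation on the Nariai background,
\be\label{model}
4\de_U\de_V\phi^0+m^2z^{-2}\phi^0=0,\qquad z=-\tfrac12(U+V)\in(0,1].
\ee
Suppose that $\phi^0$ and its first derivatives are bounded by $S_0$ at $z=1$.
They are then bounded by $CS_0$ for $z\ge1/2$. The Riemann function of
(\ref{model}) is
\[
{}_2F_1(\Delta,1-\Delta;1;-X),\qquad X=\frac{(U-U')(V-V')}{4zz'},
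\]
and its modulus is at most $CX^{-\gamma_1}$ for $X>0$. Multiply $\phi^0$ by a
cutoff that vanishes near $z=1$ and equals one for $z\le1/2$. The product has zero
data and a source of size $CS_0$ supported in $1/2\le z'\le1$. Since $U-U'$ and
$V-V'$ lie in $[0,2]$,
\[
|\phi^0|\le CS_0z^{\gamma_1}\Big(\int_0^2y^{-\gamma_1}dy\Big)^2\le CS_0z^{\gamma_1}.
\]
Integrating (\ref{model}) along null rays gives the same bound for
$z\,\de_U\phi^0$ and $z\,\de_V\phi^0$.

Now consider the nonlinear solution on an interval $[\tau_0,\tau_0+N]$. Define
null coordinates by $L_+U=L_-V=0$, with $U=-1-s$ and $V=-1+s$ at $\tau_0$. Both
$L_-U$ and $L_+V$ equal $2\exp(-\int H\,d\tau)$, with the integral taken along the
corresponding ray. Therefore $\frac12L_-U$, $\frac12L_+V$ and $z$ all equal
$e^{-(\tau-\tau_0)}[1+O_N(d_0)]$. Equation (\ref{sc}) becomes (\ref{model}) with a
right-hand side bounded by $C_Nd_0(|\phi|+|\de_U\phi|+|\de_V\phi|)$.

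Let $\phi^0$ have the same data as $\phi$ at $z=1$. By Gronwall's inequality,
$\phi-\phi^0$ and its first derivatives are bounded by $C_Nd_0S(\tau_0)$. Thus
$S\le C_NS(\tau_0)$ on the interval, and
\[
S(\tau_0+N)\le\big(Ce^{-\gamma_1N}+C_Nd_0\big)S(\tau_0).
\]
Choose $N$ large and then $d_0$ small, so that the bracket is at most
$e^{-\gamma N}$. Iteration proves the lemma.\fin

\subsection{The final state}

\begin{theorem}\label{fate}
Let $0<\alpha<1/2$ and $0<\gamma<{\rm Re}\,\Delta$. There are positive constants
$\eps_0,d_0,C$, depending only on $f$ and $\gamma$, such that the following holds
for $\eps\le\eps_0$.

(i) For each observer, either $d$ reaches $d_0$ in finite time, or the tube exists
for all $\tau\ge0$ and
\be\label{conv}
\sup_{|s|\le2}|Y(\tau,s)-Y_\delta(s)|\le C\eps\,e^{-\gamma\tau}
\ee
for some $\delta$ with $|\delta-w(0,0)|\le C\eps^2$. In the second case we call
the observer eternal.

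(ii) Suppose that the initial value of $p+r-1$ is greater than $C\eps^2$ for one
observer and less than $-C\eps^2$ for another. Then there is an eternal observer
between them.
\end{theorem}

The condition in (ii) says that the data contain both an expanding and a
collapsing region. For (\ref{sds}), for example, $p+r-1=2\delta s+O(\delta^2)$.

\medskip
\prf We may assume $\eps>0$. While $d\le d_0$, Lemma \ref{decay} shows that $E$,
$J$ and $\cV-1$ are $O(\eps^2e^{-2\gamma\tau})$. On the observer's world line
$e_0=d/d\tau$, so $|w|\le2\eps$ there. On that line put $q_\pm=p\pm(r-1)$. Then
(\ref{ev}) gives
\be\label{saddle}
\dot q_\pm=\pm q_\pm+O(q_+^2+q_-^2+\eps^2).
\ee
Integrating (\ref{con}) in $s$ bounds $|r-1|+|p|+|w|$, and hence $|K-1|$, by
$C(|q_+|+|q_-|+\eps)$ across the tube. From $e_0(H-1)+(H+1)(H-1)=K-1$ we then obtain
\be\label{dq}
d(\tau)\le C\eps+C\sup_{[0,\tau]}\big(|q_+|+|q_-|\big).
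\ee

The trajectory starts inside the square $|q_\pm|\le2\eps$. While it stays there,
$d\le C\eps<d_0$, and the error in (\ref{saddle}) is at most $C_0\eps^2$. So it can
leave only through the sides $q_+=\pm2\eps$, and it crosses them transversally.
After such an exit, (\ref{saddle}) preserves the inequality
$|q_+|\ge\max(|q_-|,2\eps)$ and gives $d|q_+|/d\tau\ge|q_+|/2$, provided $d_0$ is
small. Then $d$ reaches $d_0$ in finite time.

By transversality, the observers that exit with $q_+>0$ and those that exit with
$q_+<0$ form two disjoint open sets. If $\pm q_+(0)>C_0\eps^2$, the observer exits
with the corresponding sign. Under the hypothesis of (ii), connectedness therefore
gives an observer that never leaves the square.

It remains to prove (\ref{conv}) for every such observer. On its world line
$w=\delta+O(\eps^2e^{-2\gamma\tau})$, which defines $\delta$. Hence
\[
\dot r=p,\qquad \dot p=\frac{r^2-r_O^2-p^2}{2r}+O(\eps^2e^{-2\gamma\tau}).
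\]
Put $\bar q_\pm=p\pm(r-r_O)$ and $\bar q=|\bar q_+|+|\bar q_-|$, which is bounded.
Integrate the equation for $\bar q_+$ from infinity and the one for $\bar q_-$ from
zero. This gives
\[
\bar q(\tau)\le C\eps e^{-\gamma\tau}
+C\eps\int_0^\infty e^{-|\tau-\tau'|}\,\bar q(\tau')\,d\tau' .
\]
The integral operator is positive and has norm $O(\eps)$ on both $L^\infty$ and
$e^{-\gamma\tau}L^\infty$. Iterating, we get $\bar q\le C\eps e^{-\gamma\tau}$.

Let $d_H=\sup_s|H-H_\delta|$. In (\ref{con}), $H$ multiplies quantities of order
$\eps$. So $r,p,w,K$ differ from their stationary values by at most
$C\eps(e^{-\gamma\tau}+d_H)$. Finally,
\[
e_0(H-H_\delta)+(H+H_\delta)(H-H_\delta)=K-K_\delta-(b-b_\delta)H_\delta',
\]
with $H_\delta'=O(\eps)$ and $|b-b_\delta|\le2d_H$. Therefore
\[
d_H(\tau)\le C\eps e^{-\gamma\tau}+C\eps\int_0^\tau e^{-(\tau-\tau')}d_H(\tau')\,d\tau' .
\]
This gives $d_H\le C\eps e^{-\gamma\tau}$, and (\ref{conv}) follows.\fin

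In an eternal tube, outgoing rays obey $\dot s=b+1$ and separate at a rate
$H\ge1/2$. Those that leave through $s=-2$ and those that leave through $s=2$ form
disjoint non-empty open sets. So exactly one ray, $s_H(\tau)$, never leaves.
Integrating its equation from infinity gives $s_H-s_b=O(\eps e^{-\gamma\tau})$. In
the same way there is one ingoing ray with $s_C-s_c=O(\eps e^{-\gamma\tau})$.

These two rays bound the past of the observer and are its event horizons. Their
physical radii converge, and they never move by more than $C\eps$.

\subsection{Black holes that antievaporate forever}

Let $m^2<1/4$ and $m^2\ne0$, so that $\Delta$ is real and non-zero. Put
$\beta_\pm=-P_\pm/\phi$, and consider data satisfying the open condition
\be\label{cone}
\phi\ne0,\qquad
|\beta_\pm-\Delta|<c_0\equiv\tfrac14\min\big(|\Delta|,\,1-\Delta-|\Delta|\big).
\ee

\begin{proposition}\label{anti}
Condition (\ref{cone}) persists in the tube for as long as $d$ is sufficiently small.

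(i) If $m^2<0$, then $|\phi|$ grows at least like $e^{|\Delta|\tau/2}$ during this
time. Thus Theorem \ref{fate} does not extend to $m^2<0$.

(ii) Let $0<m^2<1/4$ and $\phi>0$, let $\eps$ be small, and take an eternal
observer with $\delta>0$. Then $\rho$ increases strictly along the black hole event
horizon. At all late times, the spheres on which $\theta\equiv L_+\ln\rho$ vanishes
form a smooth space-like hypersurface. On it $L_-\theta<0$, and $\rho$ increases
strictly with $\tau$.
\end{proposition}

\prf From (\ref{sc}), $L_\mp\beta_\pm=m^2-\beta_\pm+\beta_+\beta_-+O(d)$. Put
$y_\pm=\beta_\pm-\Delta$ and use $m^2=\Delta(1-\Delta)$. Then
\[
L_\mp y_\pm=-(1-\Delta)y_\pm+\Delta\,y_\mp+y_+y_-+O(d).
\]
If one of $|y_\pm|$ reached $c_0$ for the first time, it would be strictly
decreasing along the ray arriving at that point, which is impossible. Moreover
$e_0\ln|\phi|=-(\beta_++\beta_-)/2$, so $\phi$ cannot vanish. This proves the
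persistence of (\ref{cone}), and also (i).

In case (ii) we have $\Delta/2<\beta_\pm<1/2$, so $P_\pm<0$. Equations (\ref{ev})
and (\ref{con}) give the Raychaudhuri equation
\be\label{ray}
L_+L_+r=HL_+r-\tfrac12rP_+^2 .
\ee
If $L_+r$ were negative somewhere on the event horizon, it would diverge,
contradicting (\ref{conv}). So $L_+r\ge0$ there, which is the second law of
\cite{JKM}. It follows that $\theta=L_+r/r-P_+/\sqrt6>0$ on the event horizon.

Next put $n=L_+P_+-HP_+$. Commuting $L_-$ with $L_+$ gives
\[
L_-n+2Hn=L_+Z-2KP_+ .
\]
We have $L_+(p\pm w)=O(\eps)$, $L_+P_-=O(\phi)$ and $L_+P_+=n+HP_+$. So the
right-hand side equals $-(2+m^2)P_++O(\eps)(\phi+|n|)$, and
\[
L_-\Big(\frac n\phi\Big)=-(2-\beta_-)\frac n\phi+(2+m^2)\beta_+
+O(\eps)\Big(1+\frac{|n|}\phi\Big).
\]
At late times $n/\phi$ therefore lies between two positive constants, uniformly
in $s$.

By (\ref{conv}), $\theta$ converges uniformly to $\delta(b_\delta+1)/r$. So it has
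zeros on every late slice, and they approach $s_b$. At these zeros (\ref{ray}) gives
\[
L_+\theta=-\tfrac12P_+^2-(L_+r/r)^2-n/\sqrt6<0,\qquad L_+\theta\to0 .
\]
Since $\Box r=2A$ and $\Box\phi=-Z$, the quantity $\Box\ln\rho$ is a smooth function
of $Y$. At the same zeros, with $r_b=r_O+\delta s_b$,
\[
L_-\theta=-\Box\ln\rho\to-2\delta\kappa_b/r_b<0,\qquad
L_-\ln\rho\to-2\delta/r_b<0 .
\]
Hence $\de_s\theta>0$ there, and the zeros form a single smooth curve. Its tangent
is $L_+-cL_-$, where $c=L_+\theta/L_-\theta\in(0,1)$. This vector is space-like and
points to increasing $\tau$. The derivative of $\ln\rho$ along it is
$-cL_-\ln\rho>0$.\fin

Such data exist. For small $\lambda\neq0$, take
\be\label{data}
H=1,\qquad \phi=\lambda,\qquad P_\pm=-\Delta\,\lambda
\ee
on $|s|\le4$, and solve (\ref{con}) with $(r,p,w)=(1,0,\lambda)$ at $s=0$. Then
$\eps=O(|\lambda|)$, $w=\lambda+O(\lambda^2)$ and $p+r-1=2\lambda s+O(\lambda^2)$.
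For $0<m^2<1/4$ and $\lambda>0$, Theorem \ref{fate} supplies an eternal observer
with $\delta>0$. The same holds for all nearby data. A model in this range is
$f\propto R-2\Lambda+f_2R^2$ with $f_2\Lambda>2/3$, for which $m^2=1/(6f_2)$.

\section{The persistence of Bekenstein-Hawking radiation}

Consider a real quantum field $\chi$ on the physical metric,
\be
(\Box_g-\mu^2-\xi R)\chi=0,\qquad \mu_0^2\equiv\mu^2+\xi R_0>0 .
\ee
This includes the massless conformally coupled field. We assume only that the
state is Hadamard. In the formulation of \cite{Rad}, the wave front set of the
two-point function then consists of pairs of null covectors joined by a null
geodesic, with positive frequency in the first argument. The state need not be
spherically symmetric or Gaussian.

For a real spherical harmonic put $\psi=\rho\int\chi\,Y_{\ell m}\,d\Omega$. Let
$u=t-x$ and $v=t+x$ be null coordinates, and write the radial part of $\tilde g$
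as $-\Sigma\,du\,dv$. Then, exactly,
\be\label{wave}
(4\de_u\de_v+W)\psi=0,\qquad W=\Sigma\;\cU(Y),\qquad
\cU=\frac{\ell(\ell+1)}{r^2}+\frac{\mu^2+\xi R}{f'(R)}+\frac{\Box\rho}{\rho}.
\ee
By the field equations, $\cU$ is a smooth function of $Y$. On the stationary
solution (\ref{sds}),
\be
x=\int_0^s\frac{ds'}{1-b_\delta^2},\qquad
W_\delta(x)=(1-b_\delta^2)\Big[\frac{\ell(\ell+1)}{r^2}+\mu_0^2+\frac{D'(r)}{r}\Big].
\ee
Since $D'=O(\delta)$, for small $\delta$ we have $0<W_\delta\le Ce^{-3|x|/2}$.

Let $e_\pm(x,\omega)$ solve $-e''+W_\delta e=\omega^2e$, with
$e_\pm\sim e^{\pm i\omega x}$ as $x\to\pm\infty$. Their Wronskian is
$\cW=e_+e_-'-e_+'e_-$, and the transmission amplitude is ${\cal T}=-2i\omega/\cW$.
The unit waves emerging from the black hole and from the cosmological horizon are
$\psi_b={\cal T}e_+$ and $\psi_c={\cal T}e_-$.

As in \cite{FH}, a detector is represented by $\psi(h)=\int h\,\psi\,dt\,dx$, with
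$h$ a complex test function. We take $h$ to be supported in $u,v\le0$, and put
$h_T(t,x)=h(t-T,x)$. The Hawking prediction for its response is
\be\label{planck}
\cP_\delta(h)=\sum_{j=b,c}\int_{-\infty}^{\infty}\frac{d\omega}{4\pi\omega}\,
\frac{|h_j(\omega)|^2}{e^{2\pi\omega/\kappa_j}-1},\qquad
h_j(\omega)=\int h\,e^{-i\omega t}\psi_j\,dt\,dx .
\ee
This is the two-point function of the Unruh state \cite{HWZ}. The modes leaving
each horizon have Planckian occupation numbers at temperature $\kappa_j/2\pi$, and
the greybody factors are contained in $\psi_j$.

\begin{theorem}\label{rad}
Fix $\ell,m,h$ and a Hadamard state, and let $T$ be large. Use the coordinates
$u,v$ of Section \ref{coord}.

(i) Let $0<\alpha<1/2$, and let $\eps$ be small, depending only on $f$ and
$\mu_0$. For every eternal observer there are $C,\nu>0$ such that
\be\label{r1}
\big|\langle\psi(h_T)^\dagger\psi(h_T)\rangle-\cP_\delta(h)\big|\le Ce^{-\nu T}.
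\ee

(ii) Let $\alpha\ne0$ be arbitrary, and suppose that
\be
\eta\equiv\sup_{[0,T+1]}d+\int_0^{T+1}d(\tau)\,d\tau\le\eta_0 .
\ee
Then
\be\label{r2}
\big|\langle\psi(h_T)^\dagger\psi(h_T)\rangle-\cP_0(h)\big|
\le C\eta+C(1+\cN)e^{-\sigma T}.
\ee
In (ii), the positive constants $\eta_0,\sigma,C$ depend only on
$f,\mu,\xi,\ell,h$. The finite number $\cN$ depends only on the geometry and the
state at times $\tau\le3$.
\end{theorem}

The proof occupies the next three subsections.

\subsection{Null coordinates and the potential}\label{coord}

We shall construct smooth functions $U,V$ on the tube with $L_+U=L_-V=0$ and
$\de_sU<0<\de_sV$. Where both are negative we write
\be\label{UV}
U=-e^{-\kappa_bu}=-e^{-\kappa_b\tau}\tilde k,\qquad
V=-e^{-\kappa_cv}=-e^{-\kappa_c\tau}\tilde l .
\ee
Since $\Sigma=4/(L_-u\,L_+v)$, it follows that
\be\label{Sig}
\Sigma=-\frac{\kappa_b\kappa_c\,\tilde k\,\tilde l}{\de_s\tilde k\,\de_s\tilde l},\qquad
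\tanh x=\frac{\tilde k^{1/\kappa_b}-\tilde l^{1/\kappa_c}}
{\tilde k^{1/\kappa_b}+\tilde l^{1/\kappa_c}} .
\ee
On the stationary solution, $\tilde k$ and $\tilde l$ are the smooth solutions of
\[
(b_\delta+1)k'=\kappa_bk,\qquad (b_\delta-1)l'=\kappa_cl,\qquad k(0)=l(0)=1 .
\]
They satisfy $k'>0>l'$ and $k(s_b)=l(s_c)=0$.

Put $\zeta=\max(u,v)=t+|x|$. Our aim is the estimate
\be\label{star}
|W-W_\delta(x)|\le\cE(\zeta)\,e^{-|x|/2},\qquad u_0\le u,v\le T,
\ee
for a fixed $u_0$. In case (i), $\cE=Be^{-\nu\zeta}$ for some $B,\nu>0$. In case
(ii), $\cE=C\eta$ and $\delta=0$.

{\it Case (i).} Take $U$ to be a positive multiple of $s_H(0)-s$ at $\tau=0$, so
that it vanishes on the event horizon. Put $Q=\ln(\de_s\tilde k/k')$. Using
$L_+\de_sU=-H\de_sU$ and $(b_\delta+1)k''=(\kappa_b-H_\delta)k'$, we find
\be
L_+Q=-(H-H_\delta)-(b-b_\delta)k''/k'=O(e^{-\gamma\tau}).
\ee
Thus $Q$ is bounded and converges exponentially along the horizon. We normalize
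$U$ so that this limit is zero.

Differentiating in $s$ and using (\ref{crude}) gives $|\de_sQ|\le Ce^{C\tau}$. Follow
the ray through $(\tau,s)$ back to the time $c\tau$, where $0<c<1$. It is then
within $4e^{-(1-c)\tau/2}$ of the horizon. Hence
\[
|Q(\tau,s)|\le Ce^{-\gamma c\tau}+Ce^{Cc\tau-(1-c)\tau/2}\le Ce^{-\nu\tau}
\]
if $c$ and $\nu$ are small. We allow $\nu>0$ to decrease from line to line.
Integrating from $s_H$ shows that $\tilde k-k$ and its $s$-derivative are
$O(e^{-\nu\tau})$. We construct $V$ in the same way.

The region between the horizons contains the quadrant $u,v\ge u_0$ for $u_0$
large. There $\tilde k+\tilde l$ is bounded above and below by positive constants.
So (\ref{UV}) and (\ref{Sig}) give
\be\label{c1}
\tau=\zeta-2|x|+O(1),\qquad |W|\le Ce^{-3|x|/2}.
\ee
Let $\bar s$ be the point of $[s_b,s_c]$ nearest to $s$. The expression for
$\tanh x$ in (\ref{Sig}) is H\"older continuous in $(\tilde k,\tilde l)$. By
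(\ref{conv}), both $W$ and $\tanh x$ therefore differ by $O(e^{-\nu\tau})$ from
their stationary values at $\bar s$.

On the stationary solution, $s$ is a H\"older function of $\tanh x$. Indeed,
$1+\tanh x$ behaves like $(s-s_b)^{1/\kappa_b}$ near $s_b$, and similarly near
$s_c$. Hence $|W-W_\delta(x)|\le Ce^{-\nu\tau}$. Taking the geometric mean of this
bound and the one from (\ref{c1}), we obtain
\[
|W-W_\delta(x)|\le Ce^{-\nu\zeta/2}e^{(\nu-3/4)|x|}.
\]
For $\nu\le1/4$ this is (\ref{star}), after renaming $\nu$.

{\it Case (ii).} Now $\kappa_b=\kappa_c=1$. Take $\de_sU=-1$ and $\de_sV=1$ at
$\tau=0$. Let $U$ vanish on the outgoing ray through $(T+1,-1)$, and $V$ on the
ingoing ray through $(T+1,1)$. Since $b=s+O(\eta)$, these rays stay within
$O(\eta)$ of $s=\mp1$ at all earlier times.

Both $\de_s\tilde k$ and $-\de_s\tilde l$ have the form
$\exp\int(1-H)\,d\tau=1+O(\eta)$. Hence $\tilde k+\tilde l=2+O(\eta)$, and
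(\ref{Sig}) gives $\Sigma=[1+O(\eta)]/\cosh^2x$. The square $1\le u,v\le T$ lies in
$0<\tau<T+1$. Since $\cU(Y)=\cU(Y_0)+O(\eta)$, (\ref{star}) holds with $u_0=1$.

\subsection{Backward propagation of the detector}

We first bound the retarded Green function $G$ of $\de_t^2-\de_x^2+W_\delta$,
using standard one-dimensional scattering theory \cite{DT}. The function
$m_+=e^{-i\omega x}e_+$ solves
\[
m_+(x)=1+\int_x^\infty\frac{e^{2i\omega(y-x)}-1}{2i\omega}\,W_\delta(y)\,m_+(y)\,dy .
\]
Iteration shows that it is analytic for ${\rm Im}\,\omega\ge-1/4$. For $x$ bounded
below it gives $m_+-1=O(e^{-x}/(1+|\omega|))$ and $m_+'=O(e^{-x})$. The reflected
statements hold for $m_-=e^{i\omega x}e_-$. In particular $\cW=-2i\omega+O(1)$.

The Wronskian has no zeros for ${\rm Im}\,\omega>0$, because $W_\delta>0$ excludes
bound states. It has none for real $\omega\neq0$, because $|{\cal T}|\le1$. It has
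none at $\omega=0$, because $e_+(x,0)$ is strictly convex and so is unbounded. We
can therefore fix $0<\sigma\le1/8$ such that $\cW\ne0$ for
${\rm Im}\,\omega\ge-\sigma$.

On the line ${\rm Im}\,\omega=-\sigma$, apply Gronwall's inequality to
$e^{-\sigma|x|}|e_+|$ in
\[
e_+(x)=e^{i\omega x}+\int_x^\infty\frac{\sin\omega(y-x)}{\omega}\,W_\delta(y)\,e_+(y)\,dy .
\]
This gives $|e_+-e^{i\omega x}|\le Ce^{\sigma|x|}/|\omega|$ for all $x$, and
similarly for $e_-$. Thus, on this line,
\[
\hat G\equiv\frac{e_+(x_>)\,e_-(x_<)}{\cW}
=\frac{e^{i\omega|x-x'|}}{-2i\omega}
+O\Big(\frac{e^{\sigma(|x|+|x'|)}}{|\omega|^2}\Big).
\]
Move the contour in $G=(2\pi)^{-1}\int e^{-i\omega t}\hat G\,d\omega$ to this line.
For $t>|x-x'|$ the first term integrates to zero, while $G$ vanishes for
$t<|x-x'|$. Therefore
\be\label{G}
|G(t;x,x')|\le Ce^{-\sigma(t-|x|-|x'|)} .
\ee

Let $\Phi$ and $\Psi$ be the advanced solutions of
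\[
(4\de_u\de_v+W)\Phi=h_T,\qquad (4\de_u\de_v+W_\delta)\Psi=h_T .
\]
Both vanish for $\zeta>T$. By (\ref{G}), the advanced kernel from $(t',x')$ to
$(t,x)$ is bounded by $Ce^{-\sigma(\zeta'-\zeta)}e^{2\sigma|x'|}$, and it is
supported in $\zeta'\ge\zeta$. The growth in $|x'|$ is dominated by the decay in
(\ref{star}).

Let $\cM(\zeta)$ be the supremum of $e^{\sigma(T-\zeta)}|\Phi|$ at fixed $\zeta$ in
the square $u_0\le u,v\le T$. Duhamel's formula gives
\be\label{duh}
|\Psi|\le Ce^{-\sigma(T-\zeta)},\qquad
|\Phi-\Psi|\le C_1e^{-\sigma(T-\zeta)}\int_\zeta^T\cE\cM\,d\zeta' .
\ee
Hence $\cM\le C\exp(C_1\int_\zeta^T\cE)$. In case (i) $\cE$ is integrable, and we
take $\nu\le\sigma/4$. In case (ii) we choose $\eta_0$ so that $C_1\cE\le\sigma/4$.
In both cases $\cM\le Ce^{\sigma(T-\zeta)/4}$ and
$\cE(\zeta)\le\cE(T)e^{\sigma(T-\zeta)/4}$. It follows that
\be\label{P1}
|\Phi|\le Ce^{-\sigma(T-\zeta)/2},\qquad
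|\Phi-\Psi|+\cE(\zeta)|\Phi|\le C\cE(T)e^{-\sigma(T-\zeta)/2}.
\ee
Integrating the equation for $\Phi-\Psi$ in $v$ then gives
\be\label{P2}
|\de_u(\Phi-\Psi)|\le C\cE(T)\int_v^Te^{-|u-v'|/4}\,e^{-\sigma(T-\max(u,v'))/2}\,dv'
\le C\cE(T)e^{-\sigma(T-u)/2}.
\ee

We also need the form of $\Psi$ near the horizon. For $x$ to the left of the
support of $h$,
\[
2\Psi=\int\frac{d\omega}{2\pi}\,e^{i\omega(u-T)}\,m_-(x,\omega)\,\frac{h_b(\omega)}{-i\omega}.
\]
Define
\be\label{a}
a(u)=\int\frac{d\omega}{2\pi}\,e^{i\omega u}\,\frac{h_b(\omega)}{-i\omega}.
\ee
The function $h_b/\omega$ is analytic and rapidly decreasing in the strip
$-\sigma\le{\rm Im}\,\omega\le0$. Shifting the contour gives, for $j=0,1$,
\be\label{P3}
|\de_u^ja(u)|\le Ce^{\sigma u},\qquad
\big|\de_u^j[2\Psi-a(u-T)]\big|\le Ce^{\sigma(u-T)}e^{x}.
\ee
The second bound also holds for $x$ in any bounded interval, since the same
contour shift bounds each term separately there. Letting $x\to-\infty$ shows that
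$a(u)=0$ for $u>0$.

Let $\vartheta$ be a smooth step that rises from $0$ to $1$ on $[u_0,u_0+1]$, and set
\be
a_T(u)=2\vartheta(u)\int\vartheta'(v)\,\Phi(u,v)\,dv .
\ee
On the support of the integrand, $\zeta=u+O(1)$ and $x=-u/2+O(1)$. So
(\ref{P1}), (\ref{P2}) and (\ref{P3}) imply
\be\label{H1}
\|a_T-a(\cdot-T)\|_{H^1(du)}\le C\big(\cE(T)+e^{-\sigma T}\big).
\ee
The same statement holds with $u\leftrightarrow v$ and $b\leftrightarrow c$.

\subsection{Particle emission}

The function $\vartheta(u)\vartheta(v)\Phi$ is smooth and has compact support.
Testing (\ref{wave}) against it and integrating by parts gives
\be\label{smear}
\psi(h_T)=2\int\Phi\,\big[\vartheta(u)\vartheta'(v)\,\de_u\psi
+\vartheta'(u)\vartheta(v)\,\de_v\psi+\vartheta'(u)\vartheta'(v)\,\psi\big]\,du\,dv .
\ee
The integrand is supported in two strips, where $u$ or $v$ lies in
$[u_0,u_0+1]$. They are contained in a compact part of the tube that does not
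depend on $T$. In case (ii) we may take it to be $\tau\le3$.

In the regular coordinates, (\ref{smear}) smears the triple
$(\de_U\psi,\de_V\psi,\psi)$ with three test functions. By (\ref{P1}), their
squared norms in $L^2(dU\,dV)$ are at most
\be\label{L2}
C\int_{u_0}^Te^{-\sigma(T-u)}\,e^{-\min(\kappa_b,\kappa_c)u}\,du\le Ce^{-\sigma T}.
\ee

It remains to find the short-distance form of
$\cG=\langle\psi(U,V)\psi(U',V')\rangle$. Integration over the spheres keeps only
those covectors of the wave front set that have no angular part. So $\cG$ is
smooth unless $U=U'$ or $V=V'$, and its singularities have positive frequency in
the first argument and negative frequency in the second. The same is true of
\[
\cG_0=-\frac1{4\pi}\Big\{\ln[0+i(U-U')]+\ln[0+i(V-V')]\Big\}.
\]

Two points on a common ray lie in a thin coordinate rectangle. On it, the Riemann
function $\cR$ of (\ref{wave}) is smooth and symmetric, and it equals one when
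$U=U'$ or $V=V'$. The field commutator is
\[
-\tfrac i4\,\big[{\rm sgn}(U-U')+{\rm sgn}(V-V')\big]\,\cR ,
\]
so $\cG$ and $\cR\cG_0$ have the same antisymmetric part. We now use an argument
from \cite{Rad}. The difference $\cG-\cR\cG_0$ is symmetric, but exchanging the
arguments reverses the frequency of any singularity it could have. Its wave front
set is therefore empty. Hence
\be
\cG=\cG_0+(U-U')(V-V')\,\cR_1\,\cG_0+\cR_2
\ee
with $\cR_1$ and $\cR_2$ smooth.

It follows that the matrix of two-point functions of $(\de_U\psi,\de_V\psi,\psi)$ is
\be\label{mat}
-\frac1{4\pi}\,{\rm diag}\Big(\frac1{(U-U'-i0)^2},\,\frac1{(V-V'-i0)^2},\,0\Big)+{\cal B}.
\ee
The first term is the universal kernel familiar from Killing horizons \cite{KW}.
Each entry of ${\cal B}$ is a finite sum of smooth functions multiplied by $1$, by
one of the two logarithms, by $(U-U'-i0)^{-1}$ or by $(V-V'-i0)^{-1}$. Such kernels
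define bounded operators on $L^2(dU\,dV)$ of a compact set. This follows from the
boundedness of the Hilbert transform, after expanding the smooth factors in Fourier
series. Let $\cN$ be the norm of ${\cal B}$. By (\ref{L2}), ${\cal B}$ contributes
at most $C\cN e^{-\sigma T}$ to the response.

Since $U=-e^{-\kappa_bu}$, the first diagonal entry of (\ref{mat}) contributes
\be\label{therm}
-\frac{\kappa_b^2}{16\pi}\int\frac{\overline{a_T(u)}\,a_T(u')\,du\,du'}
{\sinh^2[\kappa_b(u-u'-i0)/2]}
=\int_{-\infty}^\infty\frac{d\omega}{4\pi}\,\frac{\omega}{e^{2\pi\omega/\kappa_b}-1}\,
\Big|\int e^{-i\omega u}a_T(u)\,du\Big|^2 .
\ee
This quadratic form is translation invariant and bounded on $H^1$. By (\ref{H1}),
we may replace $a_T$ by $a$ with an error at most $C(\cE(T)+e^{-\sigma T})$. By
(\ref{a}), the result is the $j=b$ term of (\ref{planck}). The second diagonal
entry gives the $j=c$ term in the same way. Altogether,
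\[
\big|\langle\psi(h_T)^\dagger\psi(h_T)\rangle-\cP_\delta(h)\big|
\le C\cE(T)+C(1+\cN)e^{-\sigma T}.
\]
This proves both parts of Theorem \ref{rad}.\fin

Part (i) applies to the black holes of Proposition \ref{anti}(ii). At all late
times their marginally trapped tube is space-like, with $\theta=0$ and
$L_-\theta<0$. This is the criterion for no emission used in \cite{AC}. They
nevertheless radiate at the temperature
\be
T_b=\frac{\sqrt\Lambda}{2\pi}\Big[1+\frac23\delta+O(\delta^2)\Big].
\ee
The proof shows why the criterion fails. The Planck factor in (\ref{therm}) comes
from the exponential redshift at the null boundary of the observer's past. The
causal character of the marginally trapped tube plays no role.

Part (ii) applies to every model. By (\ref{crude}), $\eta\le C\eps e^{CT}$, so the
right-hand side of (\ref{r2}) is small for $\ln(2+\cN)\ll T\ll\ln(1/\eps)$.

More can be said for the exponentially growing solutions with data (\ref{data}) and
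$m^2<0$. By (\ref{cone}), $\phi$ is comparable across each slice, and
$\eps+\int_0^\tau S\le CS(\tau)$. Hence $|w|\le CS$ on the world line. Integrate
$\dot q_\pm=\pm q_\pm+O(d^2)$ backward for $q_+$ and forward for $q_-$. This gives
\[
\int(|q_+|+|q_-|)\,d\tau\le C\sup d+C\int d^2\,d\tau .
\]
The constraints and the equation for $H$ give
$\int d\le C\eps+C\int(|q_+|+|q_-|+S)$. For small $d$ we conclude that
$\eta\le C\sup d$. So, after the initial transient, the response remains thermal
up to $O(\sup d)$, however long the growth has lasted.

\section{Conclusions and outlooks}

We have determined the nonlinear fate of nearly degenerate Schwarzschild-de Sitter
exteriors in every $f(R)$ model with $0<\alpha<1/2$. They settle exponentially, and
the change of the horizon radius is bounded by the size of the initial
perturbation. For $8/19<\alpha<1/2$ the runaway mode of the static patch is
singular. A regular form of antievaporation survives there, which lasts forever
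but approaches a finite radius.

These black holes emit Hawking radiation in every Hadamard state. In each partial
wave, the limiting two-point function (\ref{planck}) carries the usual outward
energy flux
\[
\int_0^\infty\frac{d\omega}{2\pi}\,\omega\,|{\cal T}|^2
\Big[\frac1{e^{2\pi\omega/\kappa_b}-1}-\frac1{e^{2\pi\omega/\kappa_c}-1}\Big].
\]
By (\ref{kappa}) it is positive for $\delta>0$. For $\delta=0$ both horizons still
radiate, and their fluxes cancel. In the unstable models the radiation persists
while the accumulated deviation from Nariai is small. The onset of antievaporation
therefore cannot be used to switch off the emission of primordial black holes.

Our results have three limits. First, the classical perturbations are small and
spherically symmetric. Second, the quantum field is a test field, and the estimates
are not uniform in $\ell$. We have not proved convergence of the renormalized
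stress tensor or solved the backreaction problem. Third, for $m^2\le0$ we have not
determined the final state. For $m^2<0$ the scalaron can leave the neighborhood of
$R_0$, so the answer requires assumptions on $f$ away from that point.

The quantum argument uses the geometry only through (\ref{UV}), (\ref{star}) and
the positivity and decay of $W_\delta$. It can therefore be applied to other
theories with antievaporating solutions, once their classical evolution is shown to
have these properties.

\end{document}
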